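\documentclass[aps,prd,notitlepage,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Mpl{M_{\rm Pl}}
\def\hb{\hat\beta}

\begin{document}

\title{Optimality of constant roll and primordial black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stage of inflation with a constant roll rate $\beta\equiv\ddot\phi/(H\dot\phi)$ in the range $-\frac32<\beta<0$ gives the curvature power spectrum a blue tilt $-2\beta$ without superhorizon growth, and can seed primordial black holes.
We let the roll rate depend arbitrarily on time within a window $[\beta_-,\beta_+]$, $\beta_->-\frac32$, and prove three bounds on the exact linear spectrum.
First, no history amplifies the spectrum by more than a fixed multiple of what constant roll at $\beta_-$ achieves from the same starting time. For $\beta_-\le-1$ this multiple is below $1.12$ on small scales, whatever the value of $\beta_+$.
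Second, for $\beta_-\ge-1$ the tilt of the logarithmically averaged spectrum lies between $-2\beta_+$ and $-2\beta_-$ on every scale, and both limits are optimal.
Third, the power per octave follows the horizon-crossing formula up to a bounded factor for all histories if $\beta_+-\beta_-<\pi/2$, whereas every window wider than $\pi/2$ contains attractor histories with an arbitrarily steep rise.
We deduce a bound on the black hole mass that is independent of the shape of the potential and is nearly saturated by constant roll.
\end{abstract}

\maketitle

\section{Introduction}

Curvature perturbations of large amplitude collapse into primordial black holes (PBHs) when they reenter the horizon. The wavelength of the perturbation sets the mass, and different masses are relevant to dark matter, microlensing and binary mergers (see \cite{Sasaki,Carr} for reviews). An appreciable abundance requires the power spectrum to rise by about seven orders of magnitude above its value on the scales of the cosmic microwave background (CMB). How fast it can rise therefore determines how heavy the PBHs can be.

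In canonical single-field inflation such a rise is incompatible with slow roll (SR) \cite{MH}. A transient ultra-slow-roll (USR) stage gives a growth $\propto k^4$ \cite{Byrnes}. Additional stages can make it steeper \cite{Carrilho,Ozsoy,Tasinato}, although smoothing the transitions can remove the gain \cite{Cole}. Steps \cite{Inomata} and periodic features \cite{Cai} in the potential amplify modes that are still inside the horizon.

Constant-roll (CR) inflation \cite{Martin,MSY}, defined by $\beta\equiv\ddot\phi/(H\dot\phi)={\rm const.}$, offers another route. Motohashi, Mukohyama and Oliosi \cite{MMO} placed a CR attractor with $-\frac32<\beta<0$ between two SR stages. They obtained any tilt $n_s-1=-2\beta$ between $0$ and $3$ with frozen superhorizon modes, and found numerically that PBHs of several interesting masses can form. The version with sharp transitions has since been solved and analyzed in detail \cite{MT,MPTW}, and solvable models of a gradual transition to USR are available \cite{Karam,Cruces}. Each of these works treats a chosen family of backgrounds. Methods for general backgrounds either expand in the departure from SR \cite{Stewart}, have errors governed by the variation of the effective mass \cite{Uniform}, or address the inverse problem \cite{Habib,Mastache}. To our knowledge it has remained open whether some other attractor evolution, with any number of stages, steps or oscillations, can outperform CR.

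In this work we answer that question for roll rates that vary arbitrarily in a window $[\beta_-,\beta_+]$. Measured from the onset of the feature, CR at $\beta_-$ has the optimal growth exponent. For $\beta_-\le-1$, which includes the benchmark $\beta=-1.4$ of \cite{MMO}, its amplitude is also optimal to within $12\%$. For $\beta_-\ge-1$ the relation $n_s-1=-2\beta$ extends to an exact inequality for an averaged tilt. Finally, the CR tilt limits the growth of the power between \emph{any} two octaves if the window is narrower than $\pi/2$, and fails to do so if it is wider. The range used in \cite{MMO}, of width $3/2$, lies just below this threshold.

Section~\ref{sec:setup} defines the class of backgrounds and gives an exact expression for the spectrum. The three bounds are derived in Sec.~\ref{sec:bounds}, with one estimate deferred to Appendix~\ref{app}. We apply them to PBHs in Sec.~\ref{sec:pbh} and discuss their scope in Sec.~\ref{sec:disc}.

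\section{Spectrum from a time-dependent roll rate}\label{sec:setup}

We describe the backgrounds in Sec.~\ref{sec:bg} and their linear perturbations in Sec.~\ref{sec:pert}.

\subsection{Background dynamics}\label{sec:bg}

Let $\eta\equiv-\tau>0$ be the remaining conformal time, so that late times correspond to $\eta\to0$. We do not model the end of inflation. The curvature perturbation depends on the background only through $z\equiv a\sqrt{2\epsilon_1}\Mpl$, where $\epsilon_1\equiv-\dot H/H^2$. We define
\begin{equation}
\ell\equiv1+\hb\equiv-\frac{d\ln z}{d\ln\eta}=\eta aH\,(1+\beta+\epsilon_1)\,.
\end{equation}
If $\epsilon_1\le\epsilon_{\rm max}<1$, integrating $d\ln(aH)/d\ln a=1-\epsilon_1$ gives $1\le\eta aH\le(1-\epsilon_{\rm max})^{-1}$. Thus $\hb$ equals $\beta$ up to corrections of order $\epsilon_{\rm max}$. We call $\hb$ the roll rate and state all results in terms of it, so that no expansion in $\epsilon_1$ is needed.

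By an \emph{attractor history} we mean a piecewise continuous function $\hb(\eta)$ with
\begin{equation}\label{class}
\hb=0\quad\text{for }\eta>\eta_1\equiv1/k_1\,,\qquad
-\tfrac32<\beta_-\le\hb(\eta)\le\beta_+<\infty\quad\text{for all }\eta\,.
\end{equation}
The first condition is the usual scale-invariant idealization of the SR stage probed by the CMB, and it implies $\beta_-\le0\le\beta_+$. Nothing is assumed about the derivatives of $\hb$ or the number of stages. We write $\ell_\pm\equiv1+\beta_\pm$ and $\nu\equiv\beta_-+\frac32>0$.

Every such history is realized by a canonical inflaton over any finite range of $e$-folds. Indeed, for a given $z$ the definitions of $H$ and $\epsilon_1$ read
\begin{equation}
\frac{d(1/a)}{d\eta}=H\,,\qquad \frac{dH}{d\eta}=\frac{z^2H^2}{2\Mpl^2a}\,.
\end{equation}
Impose $H=H_0$ and $1/a=H_0\eta$ at one time. As $H_0\to0$, the solution exists on the whole range, with $\eta aH\to1$ and $\epsilon_1\to0$ uniformly. The potential is then given by $d\phi=-\sqrt{2\epsilon_1}\Mpl\,d\ln a$ and $V=(3-\epsilon_1)\Mpl^2H^2$. It is monotonic, because $V_\phi=-(3+\beta)H\dot\phi$.

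\subsection{Primordial power spectrum}\label{sec:pert}

With $x\equiv k\eta$ and a prime denoting $d/dx$, the curvature perturbation obeys
\begin{equation}\label{mode}
\zeta''-\frac{2\ell}{x}\zeta'+\zeta=0\,.
\end{equation}
We normalize the Bunch-Davies mode as $\zeta=(1-ix)e^{ix}$ for $\eta>\eta_1$. The final spectrum is then $\Delta_\zeta^2=\Delta_0^2|\zeta(0)|^2$, where $\Delta_0^2\equiv[2\pi\eta_1z(\eta_1)]^{-2}$ is the CMB amplitude.

The modes freeze outside the horizon for every history \eqref{class}. To see this, set $p=x\zeta'$ and $N=-\ln x$, so that $d\zeta/dN=-p$ and $dp/dN=-(1+2\ell)p+x^2\zeta$. Since $1+2\ell\ge2\nu$, the quantity $W=|\zeta|+|p|/2\nu$ satisfies $dW/dN\le x^2W/2\nu$ and stays bounded. Hence $p$ decays exponentially in $N$, and $\zeta$ converges.

To extract $\zeta(0)$ we use the regular solution of the adjoint equation,
\begin{equation}\label{adj}
y''+\frac{2\ell}{x}y'+y=0\,,\qquad y(0)=1\,,\qquad
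y'(x)=-\int_0^x\frac{z^2(x)}{z^2(s)}\,y(s)\,ds\,.
\end{equation}
The kernel is at most $(s/x)^{2\nu-1}$. Iteration therefore converges, $y$ is entire in $k$ at fixed $\eta$, and
\begin{equation}\label{small}
|y|\le e^{x^2/4\nu}\,,\qquad |y'|\le\frac{x}{2\nu}\,e^{x^2/4\nu}\,.
\end{equation}
Equations \eqref{mode} and \eqref{adj} show that $\zeta y+\zeta'y'$ is constant. Evaluating it at $\eta\to0$ and at $\eta_1$ gives
\begin{equation}\label{exact}
f(k)\equiv\zeta(0)=e^{ix}\left[(1-ix)y+xy'\right],\qquad
\frac{\Delta_\zeta^2(k)}{\Delta_0^2}=(y+xy')^2+x^2y^2\,,\qquad x=\frac{k}{k_1}\,.
\end{equation}
The problem is thus reduced to one real oscillator, released from rest, whose friction is set by the roll rate.

We use the Pr\"ufer variables $y=\sqrt E\cos\vartheta$, $y'=-\sqrt E\sin\vartheta$, which satisfy
\begin{equation}\label{prufer}
(\ln E)'=-\frac{4\ell}{x}\sin^2\vartheta\,,\qquad \vartheta'=1-\frac{\ell}{x}\sin2\vartheta\,.
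\end{equation}
The quadratic form in \eqref{exact} has determinant $x^4$, and $|f|\le(1+x)\sqrt E$. Therefore
\begin{equation}\label{sandwich}
\frac{x^4}{(1+x)^2}\,E\le\frac{\Delta_\zeta^2(k)}{\Delta_0^2}\le(1+x)^2E\qquad\text{at }x=k/k_1\,.
\end{equation}

For CR, that is $\hb=\beta_-$ for all $\eta<\eta_1$, the solution is $(y,y')=\Gamma(\nu)(x/2)^{1-\nu}(J_{\nu-1},-J_\nu)$. We recover the known spectrum \cite{MSY,MMO}
\begin{equation}\label{CR}
\Delta^2_{\rm CR}(k)=c_\nu\,\Delta_0^2\left(\frac{k}{k_1}\right)^{-2\beta_-}\left[1+\mathcal O\!\left(\frac{k_1}{k}\right)\right],\qquad
c_\nu\equiv\frac{2^{2\nu-1}\Gamma(\nu)^2}{\pi}\,.
\end{equation}
A CR stage that ends at $\eta_2$ gives the same result in the limit $k\eta_2\to0$, by dominated convergence in \eqref{adj}.

\section{Bounding a multi-stage evolution}\label{sec:bounds}

We now compare a general history with CR. We consider in turn the amplitude at each wavenumber, the averaged tilt, and the power per octave.

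\subsection{Amplitude}

\textit{Result 1. For every attractor history and every $k$,}
\begin{equation}\label{R1}
\Delta_\zeta^2(k)\le K\,\Delta_0^2\left(\frac{k}{k_1}\right)^{-2\beta_-}\left(1+\frac{k_1}{k}\right)^4,\qquad
K=\begin{cases}
c_\nu\,e^{0.42(1+\beta_-)^2}\,, & -\frac32<\beta_-\le-1\,,\\[3pt]
\left[\,e\,(3+\beta_+)/2\,\right]^{2+2\beta_-}, & -1\le\beta_-\le0\,.
\end{cases}
\end{equation}

By \eqref{CR} the exponent cannot be lowered. In the first case $K<1.12\,c_\nu$, independently of $\beta_+$. For $k\gg k_1$, no combination of steps and resonances then exceeds plain CR by more than $12\%$, even at a single wavenumber.

In view of \eqref{sandwich} it suffices to prove
\begin{equation}\label{Ebound}
E(x)\le K\,x^{-2\ell_-}(1+1/x)^2\,.
\end{equation}
Consider $\beta_-\ge-1$, so that $\ell\ge\ell_-\ge0$. Equation \eqref{prufer} gives $E\le1$ and $(\ln E)'\le-2\ell_-(1-\cos2\vartheta)/x$. It also gives $\cos2\vartheta=\frac12(\sin2\vartheta)'+\frac{\ell}{2x}\sin4\vartheta$. Integrating by parts, we find
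\begin{equation}
\int_{x_*}^x\cos2\vartheta\,\frac{ds}{s}\le\frac{1}{2x}+\frac{1}{2x_*}+\frac{1+\ell_+}{2}\left(\frac1{x_*}-\frac1x\right)\le\frac{1+\ell_+/2}{x_*}\,.
\end{equation}
The choice $x_*=1+\ell_+/2$ yields $E\le(ex_*/x)^{2\ell_-}$ for $x\ge x_*$. For $x<x_*$ the same inequality follows from $E\le1$. This proves the second case.

For $\beta_-<-1$ the friction in \eqref{adj} can be negative. Adding friction always removes energy at the moment it acts, but it can shift the phase so that more energy is gained later. Appendix~\ref{app} bounds the total gain from this effect and proves the first case.

Note that \eqref{Ebound} does not involve the first SR stage. For any earlier evolution, for example a red-tilted one, it can be inserted in $|\zeta(0)|^2\le(|\zeta|^2+|\zeta'|^2)E$ evaluated at $\eta_1$.

\subsection{Averaged tilt}

The local tilt cannot obey a bound like $n_s-1\le-2\beta_-$, since transitions imprint oscillations on the spectrum. We therefore average over a few $e$-folds in wavenumber:
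\begin{equation}\label{avg}
\ln\bar\Delta^2(k)\equiv\frac1\pi\int_0^\infty\frac{dq}{q}\,\frac{\ln\Delta_\zeta^2(q)}{\cosh\ln(q/k)}\,.
\end{equation}
This operation leaves power laws unchanged.

\textit{Result 2. For every attractor history with $\beta_-\ge-1$ and every $k$,}
\begin{equation}\label{R2}
-2\beta_+\le\frac{d\ln\bar\Delta^2}{d\ln k}\le-2\beta_-\,.
\end{equation}

Neither limit can be improved, as CR at $\beta_\pm$ shows. The derivation uses the analyticity of $f$, which is essentially the Jost function introduced in this context in \cite{Habib}. We first bound $f$ on the imaginary axis and then relate it to \eqref{avg}.

Put $k=i\kappa$ with $\kappa>0$, and in this subsection let $x=\kappa\eta$. The ratios $S=y'/y$ and $Y=-\zeta'/\zeta$ obey
\begin{equation}\label{riccati}
S'=1-S^2-\frac{2\ell}{x}S\,,\qquad -Y'=1-Y^2-\frac{2\ell}{x}Y\,,
\end{equation}
with $S(0)=0$, and $Y=x/(1+x)$ for $\eta>\eta_1$. Since $\ell\ge0$, both remain in $[0,1]$, and $f=\zeta y(1+SY)>0$. Differentiating the first-order system for $(y,Sy)$ with respect to $\kappa$ at fixed $\eta$ gives
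\begin{equation}
\partial_\eta\left[\zeta\,\partial_\kappa y+Y\zeta\,\partial_\kappa(Sy)\right]=\zeta y\,(S+Y)\,,
\end{equation}
and the bracket vanishes at $\eta=0$. For $\eta>\eta_1$ we have $\zeta=(1+x)e^{-x}$ and $Y\zeta=xe^{-x}$, so that
\begin{equation}
\frac{d\ln f}{d\ln\kappa}=\int_0^x\frac{S+Y}{1+SY}\,ds+1-x-\frac{1}{(1+x)(1+SY)}\,.
\end{equation}
Taking $x\to\infty$ we obtain the identity
\begin{equation}\label{tiltid}
\frac{d\ln f(i\kappa)}{d\ln\kappa}=1-\int_0^\infty\Phi\,dx\,,\qquad \Phi\equiv\frac{(1-S)(1-Y)}{1+SY}\,.
\end{equation}

For constant $\ell\ge0$, Eqs.~\eqref{riccati} are solved by the ratios of modified Bessel functions $S_\ell=I_{\ell+1/2}/I_{\ell-1/2}$ and $Y_\ell=K_{\ell-1/2}/K_{\ell+1/2}$. Both equal $1-\ell/x+\mathcal O(x^{-2})$ at large $x$. By \eqref{riccati}, $\Phi$ is in this case the derivative of $x\Phi+2\ell SY/(1+SY)$, so its integral is exactly $\ell$.

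For a general history, the right-hand sides of \eqref{riccati} decrease with $\ell$. Comparing solutions forward from $x=0$ gives $S_{\ell_+}\le S\le S_{\ell_-}$. At large $x$ we have $Y=Y_1$ with $\ell_-\le1\le\ell_+$, so comparing backward gives $Y_{\ell_+}\le Y\le Y_{\ell_-}$. Moreover $\partial\Phi/\partial S=-(1-Y^2)/(1+SY)^2\le0$, and likewise for $Y$. It follows that
\begin{equation}\label{Phibound}
\ell_-\le\int_0^\infty\Phi\,dx\le\ell_+\,.
\end{equation}

To return to real $k$ we use a standard theorem \cite{Koosis}. If $f$ is entire of exponential type, has no zeros with ${\rm Im}\,k>0$, and satisfies $\int\ln^+|f(q)|\,dq/(1+q^2)<\infty$ on the real axis, then
\begin{equation}\label{poisson}
\ln|f(i\kappa)|=\varrho\,\kappa+\frac{\kappa}{\pi}\int_{-\infty}^\infty\frac{\ln|f(q)|}{q^2+\kappa^2}\,dq\,,\qquad
\varrho=\limsup_{\kappa\to\infty}\frac{\ln|f(i\kappa)|}{\kappa}\,.
\end{equation}
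Our $f$ has exponential type because the kernel in \eqref{adj} is at most $1$, which gives $|y|,|y'|\le\cosh|k\eta|$. It grows at most linearly on the real axis because $E\le1$. Suppose that $f(k)=0$ with ${\rm Im}\,k>0$. Then $\zeta$ is proportional to the solution $y'/z^2$ of \eqref{mode}, which vanishes at $\eta=0$ with $z^2\zeta'$ bounded, and $\zeta$ also decays exponentially as $\eta\to\infty$. Integration by parts gives $k^2\int z^2|\zeta|^2d\eta=\int z^2|\partial_\eta\zeta|^2d\eta$. This forces $k$ to be real, a contradiction.

Finally, \eqref{tiltid} and \eqref{Phibound} imply $\varrho=0$. As $|f|$ is even on the real axis, \eqref{poisson} states that $\bar\Delta^2(\kappa)=\Delta_0^2f(i\kappa)^2$. Equations \eqref{tiltid} and \eqref{Phibound} now give \eqref{R2}.

\subsection{Power per octave}

A logarithmic average is insensitive to narrow peaks, but PBH formation is not. We therefore compare the power in an octave with the horizon-crossing estimate,
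\begin{equation}
B(k)\equiv\int_k^{2k}\Delta_\zeta^2(q)\,\frac{dq}{q}\,,\qquad
\Delta^2_{\rm hc}(k)\equiv\frac{k^2}{4\pi^2z^2}\bigg|_{\eta=1/k}\,.
\end{equation}
The latter reduces to $H^2/(8\pi^2\epsilon_1\Mpl^2)$ for $\eta aH=1$, and its tilt is exactly $-2\hb(1/k)$. Let
\begin{equation}
w\equiv\beta_+-\beta_-\,,\qquad \lambda\equiv2w/\pi\,.
\end{equation}
Below, $C$ denotes positive constants that depend only on $\beta_\pm$, and also on $\delta$ in part (b). We write $P\asymp Q$ for $Q/C\le P\le CQ$.

\textit{Result 3. (a) If $w<\pi/2$, then for all attractor histories and all $k'\ge k$,}
\begin{equation}\label{R3a}
B(k)\asymp\Delta^2_{\rm hc}(k)\,,\qquad\text{\it and hence}\qquad \frac{B(k')}{B(k)}\le C\left(\frac{k'}{k}\right)^{-2\beta_-}.
\end{equation}
\textit{(b) If $w>\pi/2$, then for any $\delta>0$ and any $k_r>k_1$ there is an attractor history with}
\begin{equation}\label{R3b}
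B(k_r/4)\asymp\Delta^2_{\rm hc}(k_r)\,,\qquad
\frac{B(k_r)}{B(k_r/4)}\ge\frac1C\left(\frac{k_r}{k_1}\right)^{\lambda-1-\delta}.
\end{equation}

The threshold has a simple origin. A resonance that starts $N$ $e$-folds before horizon exit can raise the spectrum by $e^{\lambda N}$, but only over a fraction $e^{-N}$ of an octave. The proof uses tools from the spectral theory of decaying potentials: Fourier estimates for the transfer matrix \cite{CK,Remling}, and the phase averaging and phase locking that produce the constant $2/\pi$ in bounds on embedded eigenvalues (see \cite{Liu} and references therein).

\textit{Preliminaries.} Fix $k$, and take $\eta_1\ge1/k$, which is no restriction since $\eta_1$ in \eqref{class} may be increased. For a mode $q\in[k/4,2k]$, with $x=q\eta$, define $u\equiv(y-iy')/z=|u|e^{i\vartheta}$. Then
\begin{equation}\label{ueq}
\frac{du}{d\eta}=iqu+\frac{\ell}{\eta}\,u^*\,,\qquad \frac{d\ln|u|^2}{d\ln\eta}=2\ell\cos2\vartheta\,.
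\end{equation}
By \eqref{small} and \eqref{prufer}, $E\asymp1$ for $x\le2$. Equation \eqref{sandwich} thus gives
\begin{equation}\label{G}
\Delta_\zeta^2(q)\asymp\Delta^2_{\rm hc}(k)\,G(q)\,,\qquad G(q)\equiv\frac{|u(\eta_1)|^2}{|u(1/k)|^2}\,.
\end{equation}
Let $F$ be a continuous $\pi$-periodic function with mean $\langle F\rangle$. Since $F-\langle F\rangle$ has a bounded primitive and $\vartheta'=1+\mathcal O(1/x)$, integration by parts gives
\begin{equation}\label{average}
\int_{x_a}^{x_b}F(\vartheta)\,\frac{dx}{x}=\langle F\rangle\ln\frac{x_b}{x_a}+\mathcal O(1/x_a)\,,\qquad x_b\ge x_a\ge\tfrac14\,,
\end{equation}
uniformly in the history. With $\bar\ell\equiv(\ell_++\ell_-)/2$ we have $|2(\ell-\bar\ell)\cos2\vartheta|\le w|\cos2\vartheta|$, and the mean of the right-hand side is $\lambda$. Hence every nonzero solution of \eqref{ueq} satisfies
\begin{equation}\label{growth}
\left|\frac{u(\eta_b)}{u(\eta_a)}\right|^{\pm2}\le C\left(\frac{\eta_b}{\eta_a}\right)^{\lambda},\qquad \eta_b\ge\eta_a\ge1/k\,.
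\end{equation}

\textit{Narrow windows.} Divide $[1/k,\eta_1]$ into the intervals $\mathcal I_n=[2^n/k,2^{n+1}/k]$, $n\ge0$, truncating the last one. The variable $v=ue^{-iq\eta}$ obeys $dv/d\eta=Ae^{-2iq\eta}v^*$ with $A=\ell/\eta$. Across $\mathcal I_n$ it is mapped to $a_nv+b_nv^*$, where $|a_n|^2-|b_n|^2=1$, so $\ln|u|$ changes by at most $|b_n|$ in absolute value. Iterating the equation,
\begin{equation}
b_n(q)=\sum_{m\ {\rm odd}}\int_{t_1>\dots>t_m}A(t_1)\cdots A(t_m)\,e^{-2iq(t_1-t_2+\dots+t_m)}\,d^mt\,,\qquad t_j\in\mathcal I_n\,.
\end{equation}
We apply Plancherel's theorem in $t_1$ and Minkowski's inequality in the other variables. With norms taken on $\mathcal I_n$, this gives
\begin{equation}
\int_{-\infty}^\infty|b_n|^2dq\le\pi\,\|A\|_2^2\cosh^2\|A\|_1\le C\,k\,2^{-n}\,.
\end{equation}
The set of $q$ with $|b_n(q)|>(n+1)^{-2}$ therefore has measure at most $Ck(n+1)^42^{-n}$. For a given $q$, let $n(q)$ be the last index at which this inequality holds. All later intervals together change $\ln|u|$ by less than $\pi^2/6$, and \eqref{growth} controls the others. Thus $G^{\pm1}\le C\,2^{\lambda n(q)}$, while $G^{\pm1}\le C$ if there is no such index. We conclude that
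\begin{equation}
\frac1k\int_k^{2k}G^{\pm1}dq\le C+C\sum_{n\ge0}(n+1)^4\,2^{(\lambda-1)n}\,.
\end{equation}
The sum converges for $\lambda<1$. The bound on $\int G$ gives $B\le C\Delta^2_{\rm hc}$. The bound on $\int G^{-1}$ and the Cauchy-Schwarz inequality give $B\ge\Delta^2_{\rm hc}/C$. This proves (a).

\textit{Wide windows.} Take $k=k_r$ and $X\equiv k_r/k_1$. Choose a smooth odd function $h$ with $|h|\le1$, so close to the sign function that $\lambda'\equiv w\langle h(\cos2\vartheta)\cos2\vartheta\rangle\ge\lambda-2\delta/3$. Set $\hb=0$ for $\eta<1/k_r$, and
\begin{equation}\label{lock}
\ell=\bar\ell+\frac w2\,h(\cos2\vartheta_r)\qquad\text{for }1/k_r<\eta<\eta_1\,.
\end{equation}
Here $\vartheta_r$ is the phase of the mode $q=k_r$. Inserting \eqref{lock} in \eqref{prufer} gives a closed equation for $\vartheta_r$, whose solution defines the history. By \eqref{ueq} and \eqref{average}, $G(k_r)\asymp X^{\lambda'}$.

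We next bound the width of this peak. The derivative $\partial_qu$ obeys \eqref{ueq} with the additional source $iu$. At $\eta=1/k_r$ it is at most $C/(k_rz)$, by the series solution of \eqref{adj}. Variation of constants and \eqref{growth} then give
\begin{equation}
|\partial_qu(\eta_1)|\le C\,\eta_1X^{\lambda/2}/z(1/k_r)\,,\qquad q\in[k_r,2k_r]\,.
\end{equation}
Hence $G(q)\ge G(k_r)/4$ on an interval of length $k_rX^{-1-(\lambda-\lambda')/2}/C$ starting at $k_r$. By \eqref{G}, $B(k_r)\ge X^{\lambda-1-\delta}\Delta^2_{\rm hc}(k_r)/C$.

It remains to show that the modes $q\in[k_r/4,k_r/2]$ are not excited. In \eqref{lock}, $\ell\sin2\vartheta_r$ is odd in $\vartheta_r$ and has zero mean. Equations \eqref{prufer} and \eqref{average} thus give $\vartheta_r=k_r\eta+{\rm const.}+\mathcal O(1/k_r\eta)$. It follows that $\ell=\ell_{\rm per}(\eta)+\mathcal O(1/k_r\eta)$, where $\ell_{\rm per}$ has period $\pi/k_r$. Over one period, $\ell_{\rm per}e^{2iq\eta}$ is multiplied by $e^{2\pi iq/k_r}$, which stays away from $1$. Its primitive is therefore $\mathcal O(1/k_r)$. In
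\begin{equation}
\ln G(q)=2\,{\rm Re}\int_{1/k_r}^{\eta_1}\ell\,e^{2iq\eta}\;\frac{e^{2i(\vartheta-q\eta)}}{\eta}\,d\eta
\end{equation}
the last factor has a derivative of order $\eta^{-2}$. Integration by parts gives $|\ln G|\le C$, which completes the proof of (b).

Two remarks are useful. First, the width of the window enters part (a) only through \eqref{growth}. The relation $B\asymp\Delta^2_{\rm hc}$ therefore also holds for attractor histories that leave a subwindow narrower than $\pi/2$ for at most $N_0$ $e$-folds in total, with constants that depend also on $N_0$ and on the subwindow. This covers a brief acceleration at the end of a CR stage. Second, for a symmetric window $|\hb|\le\beta_+$ with $\pi/4<\beta_+<3/2$, Eq.~\eqref{average} shows that the history \eqref{lock} has $\Delta^2_{\rm hc}\asymp\Delta_0^2$ on all scales. The power in one octave then becomes arbitrarily large while $\epsilon_1$ changes only by a bounded factor.

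\section{Primordial black hole production}\label{sec:pbh}

We now translate the bounds into PBH masses, using the same criterion as \cite{MMO}. The largest mass corresponds to the smallest wavenumber $k_{\rm th}$ at which $\Delta_\zeta^2$ reaches $10^{-2}$. For the fiducial collapse parameters of that work,
\begin{equation}
M_{\rm PBH}\simeq10^{20}\,{\rm g}\left(\frac{k_{\rm th}}{7\times10^{12}\,{\rm Mpc}^{-1}}\right)^{-2}.
\end{equation}
We take $\Delta_0^2=2.1\times10^{-9}$. For the parameters below, \eqref{small} excludes $k_{\rm th}\le k_1$. The right-hand side of \eqref{R1} is convex in $\ln k$ and lies below the threshold at $k=k_1$. It therefore crosses the threshold once for $k>k_1$, and this crossing bounds $k_{\rm th}$ from below:
\begin{center}
\begin{tabular}{c|cccc}
$\beta_-$ & $c_\nu$ & $K/c_\nu$ & $k_{\rm th}/k_1$, any history & $k_{\rm th}/k_1$, leading term of \eqref{CR}\\ \hline
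$-1$ & $1$ & $1$ & $>2180$ & $2182$\\
$-1.25$ & $2.96$ & $1.027$ & $>299$ & $304$\\
$-1.4$ & $16.5$ & $1.070$ & $>85$ & $89$
\end{tabular}
\end{center}
For example, every history with $\hb\ge-1.4$ satisfies
\begin{equation}
M_{\rm PBH}\lesssim340\,M_\odot\left(\frac{k_1}{10^3\,{\rm Mpc}^{-1}}\right)^{-2}.
\end{equation}
At fixed $k_1$ and $\beta_-\le-1$, redesigning the potential can raise the largest mass above its CR value by at most a factor $(K/c_\nu)^{1/|\beta_-|}<1.08$, up to relative corrections of order $k_1/k_{\rm th}$.

The second case of \eqref{R1} gives a form of the SR no-go argument of \cite{MH} that does not rely on the horizon-crossing formula. PBH dark matter at $10^{21}\,$g, with $k_1\ge0.05\,{\rm Mpc}^{-1}$, requires $\ln(\Delta_\zeta^2/\Delta_0^2)>15.37$ at some $\ln(k/k_1)<31.5$. If $-0.2\le\hb\le1$ at all times, \eqref{R1} allows at most $15.31$. An attractor history with $\hb\le1$ must therefore reach $\hb<-0.2$, however rapidly it oscillates.

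The abundance is controlled by the variance of the smoothed density contrast,
\begin{equation}
\sigma^2(k)=\frac{16}{81}\int\frac{dq}{q}\left(\frac qk\right)^4e^{-q^2/k^2}\Delta_\zeta^2(q)\,.
\end{equation}
For $w<\pi/2$ we have $\beta_+<2$, so the sum of \eqref{R3a} over octaves converges at both ends and gives $\sigma^2\asymp\Delta^2_{\rm hc}$. The variance then grows between any two scales at most as $(k'/k)^{-2\beta_-}$, up to a constant. For $w>\pi/2$, \eqref{R3b} shows that $\sigma^2/\Delta^2_{\rm hc}$ is unbounded.

\section{Discussion}\label{sec:disc}

The range $0<n_s-1<3$ was obtained in \cite{MMO} as a property of one family of potentials. We have shown that the same exponents limit the amplification in every attractor history, and that for $\beta_-\le-1$ the CR amplitude is within $12\%$ of the best possible. For $\beta_-\ge-1$ the CR tilts bound the averaged tilt exactly. They also bound the growth between arbitrary octaves when the window is narrower than $\pi/2$, which includes every window with $\beta_->-\frac32$ and $\beta_+\le0.07$.

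In any window wider than $\pi/2$, the power can rise over two octaves by more than any fixed power law allows, including $k^3$ and $k^4$, with a monotonic potential and frozen superhorizon modes. Resonant amplification itself is well known \cite{Cai}; what is new here is the sharp threshold. There is no conflict with \eqref{R1}, because the resonance must begin long before the amplified modes leave the horizon. It then leaves larger scales less amplified than CR would, but does not produce a parametrically higher peak.

All of these statements concern linear perturbations. The histories \eqref{lock} oscillate at frequencies up to about $(k_r/k_1)H$, so interactions will restrict the usable values of $k_r/k_1$ (cf.\ \cite{Loop}). The PBH masses also inherit the uncertainty of the threshold criterion, which ignores non-Gaussianity.

Some questions remain open. We do not claim that the coefficient $0.42$ is optimal, and the constant in the second case of \eqref{R1} is cruder. We have not evaluated the constants in \eqref{R3a}, and those given by our proof diverge as $w\to\pi/2$. The borderline case $w=\pi/2$ is undecided. It would also be interesting to extend the bounds to a varying sound speed.

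\appendix

\section{Amplitude bound for $\beta_-<-1$}\label{app}

Here we prove \eqref{Ebound} in the remaining case. Let $g\equiv-\ell_-=\frac12-\nu\in(0,\frac12)$ and $\mu\equiv1-\nu$. Equation \eqref{adj} reads
\begin{equation}\label{Aeq}
y''=\left(\frac{2g}{x}-d\right)y'-y\,,\qquad d\equiv\frac{2(\hb-\beta_-)}{x}\ge0\,.
\end{equation}

\textit{The CR solution.} For $d=0$ a complex solution is $Z=\sqrt{\pi/2}\,x^\mu H^{(1)}_\mu(x)\equiv\rho e^{i\theta}$. Define $m_\sigma\equiv\frac{\pi x}{2}|H^{(1)}_\sigma(x)|^2$. The recurrence and Wronskian relations give
\begin{equation}
|Z|^2=x^{2g}m_\mu\,,\qquad |Z'|^2=x^{2g}m_\nu\,,\qquad Z^*Z'=x^{2g}(\gamma+i)\,,
\end{equation}
where the last equation defines the real function $\gamma$. Together with \eqref{Aeq} these imply
\begin{equation}\label{Aid}
\theta'=\frac1{m_\mu}\,,\quad m_\mu m_\nu=1+\gamma^2\,,\quad \gamma'=m_\nu-m_\mu\,,\quad
m_\nu'=\frac{2g}{x}m_\nu-2\gamma\,,\quad (m_\mu+m_\nu)'=\frac{2g}{x}\gamma'\,.
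\end{equation}
By Nicholson's formula, $m_\sigma(x)$ increases to $1$ for $0\le\sigma<\frac12$ and decreases to $1$ for $\sigma>\frac12$ (Sec.~13.74 of \cite{Watson}). Hence $\gamma$ decreases to zero, from the finite value $\gamma(0)=\cot\pi\nu$, and \eqref{Aid} gives
\begin{equation}\label{Abounds}
0<\theta'\le1\,,\qquad 0<\gamma\le\frac gx\,,\qquad m_\mu+m_\nu-2\le\frac{2g\gamma}{x}\le\frac1{x^2}\,.
\end{equation}
We also set $\alpha\equiv\arctan\gamma\in(0,\frac\pi2)$ and $\omega\equiv\theta-\alpha$, for which $\omega'=1/m_\nu\ge1$.

\textit{Adapted amplitude and phase.} Write
\begin{equation}
y=\rho R\cos\psi\,,\qquad y'=\frac{\rho R}{m_\mu}(\gamma\cos\psi-\sin\psi)\,,\qquad
R^2=x^{-2g}\left(m_\nu y^2-2\gamma yy'+m_\mu y'^2\right).
\end{equation}
For $d=0$, $R^2$ is the conserved Ermakov-Lewis invariant \cite{Lewis}. The quadratic form in parentheses has determinant $1$ and trace at most $2+x^{-2}$, so $E\le x^{2g}(1+1/x)^2R^2$. As $x\to0$, \eqref{small} and the small-argument form of the Hankel functions give $R^2\to c_\nu$ and $\psi\to\alpha(0)$. It therefore suffices to show that $R^2\le R^2(0)\,e^{0.42g^2}$.

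With $\chi\equiv\psi-\theta$, Eq.~\eqref{Aeq} becomes
\begin{equation}\label{Aflow}
(\ln R)'=s\sin\psi\,,\qquad \chi'=s\cos\psi\,,\qquad s\equiv-d\,\frac{\sin(\psi-\alpha)}{\cos\alpha}\,.
\end{equation}
Thus $\psi-\alpha$ crosses multiples of $\pi$ only upward, and $\psi$ crosses odd multiples of $\pi/2$ only upward. For small $x>0$ we have $y>0>y'$, so $\alpha<\psi<\pi/2$. Let $x_n$ be the point where $\psi-\alpha=n\pi$, with $x_0=0$, and let $\alpha_n\equiv\alpha(x_n)$. These points are the extrema of $y$. We may assume that all of them exist, since to bound $R$ at a given point we can set $d=0$ beyond it.

\textit{Gain in half an oscillation.} On $(x_{n-1},x_n)$ put $t=\psi-n\pi$. Then \eqref{Aflow} reads $(\ln R)'=|s|\sin t$ and $\chi'=|s|\cos t$. While $t<-\pi/2$, neither $R$ nor $\chi$ increases. Afterwards $t$ increases monotonically from $-\pi/2$ to $\alpha_n$, with $0\le d\chi\le dt$ and $d\ln R=\tan t\,d\chi$. In particular $R$ first decreases and then increases, so its maximum lies at an endpoint.

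Let $D$ be the increase of $\chi$ during the second part. As $\tan t$ is increasing, the gain is largest when $d\chi$ is concentrated at the largest values of $t$:
\begin{equation}\label{Again}
\ln\frac{R^2(x_n)}{R^2(x_{n-1})}\le2\int_{\alpha_n-D}^{\alpha_n}\tan t\,dt\le\ln\left[1+\gamma^2(x_n)\right]\le\frac{g^2}{x_n^2}\,.
\end{equation}
Call $n$ \emph{gaining} if $R(x_n)>R(x_{n-1})$. By the first inequality this requires $D<2\alpha_n$. Over the whole interval $\psi$ increases by $\pi+\alpha_n-\alpha_{n-1}$, and $\chi$ by at most $D$. A gaining index therefore satisfies
\begin{equation}\label{Aspace}
x_n-x_{n-1}\ge\theta(x_n)-\theta(x_{n-1})>\pi-\alpha_n-\alpha_{n-1}\,,\qquad
\omega(x_n)-\omega(x_{n-1})>\pi-2\alpha_n\,.
\end{equation}

\textit{Sum of the gains.} Let $n$ be gaining, and recall that $\tan\alpha_n\le1/(2x_n)$. The first relation in \eqref{Aspace} gives $x_n>\pi/2-\alpha_n\ge\arctan(2x_n)$, and hence $x_n>1$.

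For $d=0$, $\chi$ is constant and $y'\propto x^{1-\nu}J_\nu$. This shows that $\omega(j_\nu)-\omega(0)=\pi$, where $j_\nu>j_0>2.4$ is the first positive zero of $J_\nu$. The second relation in \eqref{Aspace} then gives $\omega(j_\nu)-\omega(x_n)<2\alpha_n\le1/x_n$. Since $\omega'\ge1$, we get $x_n+1/x_n>2.4$. Together with $x_n>1$ this implies $x_n>1.86$.

For every gaining index after the first we thus have $\alpha_n+\alpha_{n-1}<1/1.86$, and \eqref{Aspace} gives $x_n-x_{n-1}>2.6$. Summing \eqref{Again} over the gaining indices and using convexity to bound the tail,
\begin{equation}
\ln\frac{R^2(x)}{R^2(0)}\le\sum_{j\ge0}\frac{g^2}{(1.86+2.6j)^2}
\le g^2\left[\frac1{1.86^2}+\int_{1/2}^\infty\frac{dj}{(1.86+2.6j)^2}\right]<0.42\,g^2\,.
\end{equation}
This completes the proof of \eqref{Ebound} and of Result 1.

\end{document}
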